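\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\uH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\bn}{\mathbf n}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hcap}{\operatorname{hcap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf The bulk stress-energy tensor for all conformal restriction measures and for SLE$_\kappa$ with $0<\kappa<8$}
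\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the bulk Ward identities of Doyon, Riva and Cardy without their assumptions of smoothness and power law decay. For every conformal restriction measure, we show that the rescaled Fourier components of the probability of meeting small slits converge, for any number of slits and all nonzero spins. The components of spin two satisfy the Ward identities if and only if the random set has zero area. The identities therefore hold for SLE$_\kappa$ with attached Brownian loops for every $\kappa\le8/3$, and they fail for every filled restriction sample of exponent $h>5/8$. For SLE$_\kappa$ in the whole range $0<\kappa<8$, a weighting by the Brownian loop measure gives the Ward identities together with their central term.
\end{abstract}

\section{Introduction}

In a two-dimensional Conformal Field Theory (CFT), conformal symmetry is expressed by the Ward identities of the stress-energy tensor $T$ \cite{BPZ}. Schramm-Loewner Evolution (SLE) \cite{Schramm} describes the same critical systems through random curves. The two descriptions are linked \cite{BB} by placing a boundary field of weight $h$ at each end of the curve, in a theory of central charge $c$, where
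\begin{equation}\label{ch}
h=\frac{6-\kappa}{2\kappa},\qquad c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}.
\end{equation}

Which geometric observable represents $T$? On the boundary, Friedrich and Werner \cite{FW} answered this for the conformal restriction measures of \cite{LSW}: it is the event of meeting a short slit. Doyon, Riva and Cardy \cite{DRC} found the answer in the bulk, where one rotates the slit and extracts the second Fourier component in its angle. Their theorem is conditional. It assumes that the probabilities are differentiable in the moduli of the slit domain, that derivatives commute with the shrinking of a slit, and that the probability of meeting a slit decays as a power of its length. The last assumption excludes SLE with attached Brownian loops, so the bulk problem for $c<0$ was left open. The theorem also concerns spin two only and a particular family of deformed shapes, with straight slits treated heuristically.

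Doyon later extended the construction to conformal loop ensembles \cite{DoyonCLE} and to higher spins \cite{DoyonHyp}, again under hypotheses which include differentiability. A stress-energy tensor for the Brownian loop soup was obtained by CFT methods in \cite{CFGK}. Rigorous Ward identities and Virasoro representations are known when $T$ is built from the free field \cite{KM}, or is defined as an infinitesimal deformation of an SLE measure \cite{DubVir,BJ,GQW,JSW}. To our knowledge, none of these works establishes the small slit limit of \cite{DRC}.

Here we establish that limit for every conformal restriction measure, and we determine exactly when it satisfies the Ward identities. The main observation is that restriction itself forces smoothness. The probability of meeting $n$ small boundary hulls, the object studied in \cite{FW}, is an $n$-th order finite difference in moduli space, and it is easy to bound. As in Bernstein's theorem on completely monotone functions, this controls all derivatives. The control is uniform as the slits shrink, so no rate of decay is needed. We then treat SLE$_\kappa$ for every $\kappa<8$, using the loop weights of \cite{KL,Lawler,Zhan}. There smoothness comes from hypoellipticity in moduli space, an idea we take from \cite{DubVir}.

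Section~\ref{smain} states the results. Section~\ref{sholes} reduces them to a regularity property. This property is proved for conformal restriction measures in Section~\ref{srestr} and for SLE$_\kappa$ in Section~\ref{ssle}. Section~\ref{scft} gives the CFT interpretation and Section~\ref{sconc} our conclusions. Two appendices contain the lemmas on conformal maps and on loop masses.

\section{Setting and main results}\label{smain}

A \emph{shape} is a compact connected subset of $\C$ with more than one point and with connected complement. A \emph{hole} is a shape contained in the upper half plane $\uH$. A \emph{hull} is a bounded set whose complement in $\uH$ is a simply connected domain. A conformal map $G$ is \emph{normalized} if $G(0)=0$ and $G(z)\sim z$ at infinity. It is \emph{admissible} if it is a normalized map $\uH\setminus A\to\uH\setminus A'$, where $A$ and $A'$ are finite unions of disjoint holes.

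Let $K$ be a random connected, unbounded, relatively closed subset of $\uH$ with $\overline K\cap\R=\{0\}$. We do not require $K$ to be filled. As in \cite[Section 4.1]{DRC}, we use restriction in both simply and multiply connected domains. We say that $K$ satisfies \emph{conformal restriction} with exponent $h>0$ if its law is scale invariant and
\begin{equation}\label{restr}
\PP(K\subset\Omega,\ G(K)\in\cdot\,)=G'(0)^h\,\PP(K\subset\Omega',\ K\in\cdot\,)
\end{equation}
whenever $G:\Omega\to\Omega'$ is admissible, or is the normalized map onto $\uH$ from the complement of a hull bounded away from $0$. All the two-sided restriction measures of \cite{LSW} have this property (Section~\ref{sloops}).

A point is to the left or to the right of $K$ if it can be joined, without meeting $K$, to the negative or the positive real axis. Otherwise it is inside $K$. For distinct points $z=(z_1,\dots,z_l)$, $l\ge0$, let $X(z)$ be any event determined by these positions, and put $P(z)=\PP(X(z))$. The positions are topological, so they are preserved by the maps in \eqref{restr}.

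Fix shapes $S_1,\dots,S_k$, with exterior conformal maps
\[
\psi_j:\{|\zeta|>r_j\}\to\C\setminus S_j,\qquad \psi_j(\zeta)=\zeta+a_j+b_j/\zeta+\cdots .
\]
Let $w_1,\dots,w_k\in\uH$ be distinct from each other and from the $z_i$. Put
\begin{equation}\label{sigma}
u_j=\ep_je^{i\theta_j},\qquad A_j=w_j+u_jS_j,\qquad A=\bigcup_jA_j,\qquad \sigma_j(\xi)=w_j+u_j\psi_j(\xi/u_j).
\end{equation}
The \emph{straight slit} is $S=[-i/2,i/2]$, for which $\psi(\zeta)=\zeta-1/(16\zeta)$. For nonzero integer spins $\bn=(n_1,\dots,n_k)$, define
\[
\cM_\bn Z=\prod_j\ep_j^{-|n_j|}\int_{[0,2\pi]^k}Z\,\prod_je^{-in_j\theta_j}\frac{d\theta_j}{2\pi},
\]
\begin{equation}\label{Q}
Q_\bn=\lim_{\ep_1,\dots,\ep_k\to0}\cM_\bn\,\PP\big(X(z),\ K\cap A_j\neq\emptyset\text{ for all }j\big).
\end{equation}
In all such limits the $\ep_j$ tend to zero at arbitrary relative rates.

To describe the limits, suppose first that all spins are positive. Let $\Psi(z)=z+\sum_{\alpha\neq0}u^\alpha\Psi_\alpha(z)$ be the formal power series in $u_1,\dots,u_k$ with the following properties. Each $\Psi_\alpha$ is rational, vanishes at infinity and has poles only at the $w_j$. For each $j$, no coefficient of $\Psi(\sigma_j(\xi))$ has a pole at $\xi=0$. This prescribes the principal parts of $\Psi_\alpha$ in terms of lower coefficients, so $\Psi$ exists and is unique. If $n_j<0$, replace $w_j$ and the coefficients of $\psi_j$ by their conjugates in this definition. For smooth $P$, set
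\begin{equation}\label{C}
C_\bn=\text{the coefficient of }u_1^{|n_1|}\cdots u_k^{|n_k|}\text{ in }\ \Psi'(0)^h\,P\big(\Psi(z)-\Psi(0)\big).
\end{equation}
Here $P$ is Taylor expanded, with $z_i$ replaced by $\Psi(z_i)-\Psi(0)$ and $\bar z_i$ by $\Psi(\bar z_i)-\Psi(0)$.

Functions $\cT_k(w_1,\dots,w_k;z)$ with $\cT_0=P$ satisfy the \emph{Ward identities with central term $c$} if, writing $w=w_{k+1}$,
\begin{align}\label{ward}
\cT_{k+1}={}&\bigg[\sum_{j=1}^k\Big(\frac1{w-w_j}-\frac1w\Big)\p_{w_j}+\sum_{j=1}^k\frac2{(w-w_j)^2}+\frac h{w^2}\notag\\
&\quad+\sum_{i=1}^l\Big(\frac1{w-z_i}-\frac1w\Big)\p_{z_i}+\sum_{i=1}^l\Big(\frac1{w-\bar z_i}-\frac1w\Big)\p_{\bar z_i}\bigg]\cT_k\notag\\
&+\frac c2\sum_{j=1}^k\frac{\cT_{k-1}(w_1,\dots,\widehat{w_j},\dots,w_k;z)}{(w-w_j)^4}.
\end{align}

\begin{theorem}\label{thA}
Let $K$ satisfy conformal restriction with exponent $h$.
\begin{enumerate}
\item[(i)] The function $P$ is $C^\infty$, and the limit \eqref{Q} exists for all $k$ and $l$, all shapes and all nonzero spins.
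\item[(ii)] If $K$ has zero area almost surely, then $Q_\bn=(-1)^kC_\bn$. For shapes with $b_j\ne0$, the functions $\cT_k=\prod_j(-b_j)^{-1}Q_{2,\dots,2}$ do not depend on the shapes, are rational in $w_1,\dots,w_k$, and satisfy \eqref{ward} with central term $0$.
\item[(iii)] In general, write $\alpha=\arg w$ and $p(\alpha)=\PP(w\in K)$. For one straight slit and $l=0$,
\begin{equation}\label{defect}
16\,Q_2(w)=\frac1{w^2}\Big[h-h\,p(\alpha)-\frac{\cot\alpha+3i}4\,p'(\alpha)\Big].
\end{equation}
The first Ward identity, $16Q_2(w)\equiv h/w^2$, holds only if $K$ has zero area almost surely.
\end{enumerate}
\end{theorem}

Part (ii) gives the conclusion of \cite[Theorem 2.1]{DRC} without its assumptions (for the shapes used there, see Remark~\ref{rshapes}). The existence of the limit for all spins was conjectured in \cite[Section 2]{DRC}. As an example, for one straight slit, $l=0$ and $K$ of zero area, we have $\Psi=w+\sigma^{-1}$ and hence
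\[
\sum_{n\ge1}Q_n(w)\,u^n=1-\Big[\frac12+\frac12\Big(1+\frac{u^2}{4w^2}\Big)^{-1/2}\Big]^h .
\]

Now let $\gamma$ be chordal SLE$_\kappa$ from $0$ to $\infty$, with $h,c$ given by \eqref{ch}. Let $\mu$ be the Brownian loop measure in $\uH$ \cite{LW}, normalized as in \cite{DubFF}, and let $\Lambda(E_1,E_2)$ be the mass of the loops meeting both $E_1$ and $E_2$. For $c\le0$, let $K_\kappa$ be the union of $\gamma\cap\uH$ and the loops which meet it in an independent Poisson process of intensity $-\frac c2\mu$. The filling of a set consists of all the points inside it.

\begin{coro}\label{cor}
For every $0<\kappa\le8/3$, hence for every $h\ge5/8$, Theorem~\ref{thA}(ii) applies to $K_\kappa$. For the filled restriction measure of \cite{LSW} with exponent $h$, all the limits \eqref{Q} exist, and the Ward identities hold if and only if $h=5/8$.
\end{coro}

For general $\kappa<8$, let $X(z)$ be an event determined by the sides on which $\gamma$ passes the $z_i$, defined by winding numbers. Let $\chi_A$ be the indicator that $\gamma\cap A=\emptyset$. When $c>0$ we include in $\chi_A$ a cutoff which ensures integrability: each $A_j$ must be separated from $\R$ by a ring domain in $\uH\setminus(\gamma\cup A)$ conformally equivalent to $\{1<|\zeta|<R\}$ with $R>8$. For a loop, let $N$ be the number of sets among $\gamma,A_1,\dots,A_k$ which it meets. Define
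\begin{equation}\label{ZZ}
Z=\EE\Big[\ind_{X(z)}\,\chi_A\,e^{\frac c2\Lambda(\gamma,A)}\Big],\qquad
\widehat Z=\EE\Big[\ind_{X(z)}\,\chi_A\,e^{\frac c2\int(N-1)^+d\mu}\Big].
\end{equation}
The second weight is the one used for several curves in \cite{KL}.

\begin{theorem}\label{thB}
Let $0<\kappa<8$. Then $P$ is $C^\infty$. For all shapes and all nonzero spins, $\cM_\bn Z$ converges to $C_\bn$ and $\cM_\bn\widehat Z$ converges. For shapes with $b_j\neq0$, the functions
\[
\cT_k=\prod_jb_j^{-1}\lim_{\ep_1,\dots,\ep_k\to0}\cM_{2,\dots,2}\,\widehat Z
\]
satisfy \eqref{ward} with the central term $c$ of \eqref{ch}. The functions obtained in the same way from $Z$ satisfy \eqref{ward} with central term $0$.
\end{theorem}

\begin{rema}
For $c\le0$, $Z$ is the probability that $X(z)$ occurs and $K_\kappa$ avoids $A$. At $\kappa=6$ there are no loops. Thus the plain hitting probabilities of SLE$_6$, like those of SLE$_{8/3}$, satisfy the Ward identities, now with $h=0$.
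\end{rema}

\section{Small holes and their Fourier components}\label{sholes}

\subsection{Moduli}

Fix distinct points $w_1,\dots,w_k,z^0_1,\dots,z^0_l\in\uH$ and put $w_{-j}=\bar w_j$. Choose $\delta>0$ so that the closed discs $\overline D(w_j,6\delta)$, $j=\pm1,\dots,\pm k$, are disjoint and avoid the $z_i^0$. By \emph{data} we mean small complex numbers $q_j=q_{-j}$ and holomorphic functions $\sigma_j$ on $\{\delta/2<|\xi|<5\delta\}$ which are uniformly close to $w_j+\xi$. The data are \emph{real} if $q_j\ge0$ and $\sigma_{-j}(\xi)=\overline{\sigma_j(\bar\xi)}$. The following form of Schiffer's interior variation is proved in Appendix~\ref{appA}. Its point is that the radii $\sqrt{q_j}$ are allowed to vanish.

\begin{lemma}\label{lunif}
There are numbers $y_j,\rho_j$ and a function $\Phi(z)=z+O(1/z)$, holomorphic outside the discs $\overline D(w_j,\delta)$, which depend holomorphically on the data and have the following properties.
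\begin{enumerate}
\item[(a)] For real data, $\Phi$ commutes with conjugation, $y_{-j}=\bar y_j$, and $\rho_j\in\R$. Suppose also that, for each $j>0$, $q_j>0$ and $\sigma_j$ extends to a conformal map of $\{\sqrt{q_j}<|\xi|<5\delta\}$ onto a ring whose bounded complementary component is a hole $A_j$. Then $\Phi$ extends to a conformal map of $\uH\setminus A$ onto $\uH\setminus\bigcup_{j>0}\overline D(y_j,\sqrt{q_j}\,e^{\rho_j})$.
\item[(b)] If $q=0$, then $\Phi\circ\sigma_j$ extends holomorphically to $|\xi|<4\delta$, with value $y_j$ at $0$. For real data its derivative at $0$ has modulus $e^{\rho_j}$.
\item[(c)] If $q=0$ and all $\sigma_j$ extend holomorphically to the disc, then $\Phi=\id$. If all $\sigma_j$ are translations, then for every $q$ we have $\Phi=\id$, $y_j=\sigma_j(0)$ and $\rho_j=0$.
\end{enumerate}
\end{lemma}

We use as coordinates $m=(y,s,z)\in\R^d$, $d=3k+2l$, describing the round holes $A_m=\bigcup_j\overline D(y_j,e^{s_j})$ and the marked points $z_i$. We write $q_j=e^{2s_j}$, and $\sE$ for the constant vector which generates horizontal translations. An \emph{end} is a set
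\[
\{\,|y_j-w_j|<\varrho,\ |z_i-z_i^0|<\varrho,\ s_j<-1/\varrho\ \text{ for all }i,j\,\}
\]
with $\varrho$ small. A function of $m$ is \emph{regular} if, for each $n$, there is an end on which it is $C^n$ with bounded derivatives of orders $0,\dots,n$. Functions which are analytic in $(y,q,z)$ near $(w,0,z^0)$ are regular.

A functional $Z(A,z)$ is \emph{covariant} if $Z(A,z)=G'(0)^hZ(A',G(z))$ for admissible $G$. We write $F(m)=Z(A_m,z)$. Let $f$ commute with conjugation, and be holomorphic and close to the identity on the discs $D(w_j,6\delta)$ and near the $z_i^0$. Apply Lemma~\ref{lunif} to the real data $\sigma_j(\xi)=f(y_j+\xi)$, $q_j=e^{2s_j}$. Call the result $(y',\rho,\Phi)$ and put $f\cdot m=(y',s+\rho,\Phi(f(z)))$. For small real $x$, covariance gives
\begin{equation}\label{action}
Z\big(f(A_m)-x,\,f(z)-x\big)=\Phi'(x)^h\,F\big(f\cdot m-\Phi(x)\sE\big).
\end{equation}
Both $\Phi-\id$ and $f\cdot m-m$ are analytic in $(f,y,q,z)$, including at $q=0$, and they vanish for $f=\id$. Let $V_v(m)$ be the derivative of $f\cdot m-\Phi(0)\sE$ at $f=\id$ in the direction $v$. This vector field is regular. By (b) and (c),
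\begin{equation}\label{V}
V_v=\big(v(y_j),\ \Re v'(y_j),\ v(z_i)\big)\qquad\text{at }q=0 .
\end{equation}

\begin{lemma}\label{lspan}
At $(y,q,z)=(w,0,z^0)$, the vectors $V_v$ span $\R^d$ as $v$ ranges over the functions $v_x(z)=\frac1{z-x}+\frac1x$, with $x$ in any open interval of $\R\setminus\{0\}$. The same holds as $v$ ranges over $z^{-1},z^{-2},\dots$.
\end{lemma}

\begin{proof}
Apply a linear form to \eqref{V} with $v(z)=1/(z-x)$. The result is a rational function of $x$, whose principal parts at the $w_j$ and $z_i^0$ determine the form. Adding $1/x$ to $v$ only adds a pole at $x=0$. The choices $v=z^{-1},z^{-2},\dots$ give the Taylor coefficients of the rational function at $x=0$. In both cases, a form which annihilates the family is zero.
\end{proof}

\subsection{The limit of small holes}

\begin{propo}\label{plimit}
Suppose that $Z$ is covariant, that $F$ is regular, and that $F(y,s,z)\to F_\infty(y,z)$ pointwise as all $s_j\to-\infty$. Then, for each $n$, $F_\infty$ is $C^n$ near $(w,z^0)$. Let $(y,\Phi)$ be given by Lemma~\ref{lunif} for the real data \eqref{sigma} with $q=0$, and put
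\[
\cF(u)=\Phi'(0)^h\,F_\infty\big(y-\Phi(0),\,\Phi(z^0)-\Phi(0)\big).
\]
Then $\cM_\bn Z(A,z^0)$ converges to the Taylor coefficient of $\prod_{n_j>0}u_j^{n_j}\prod_{n_j<0}\bar u_j^{|n_j|}$ in $\cF$. If $F_\infty(y,z)=P(z)$, this coefficient is $C_\bn$.
\end{propo}

\begin{proof}
Fix $n$. For very negative $s$, the functions $(y,\rho,z)\mapsto F(y,s+\rho,z)$ are bounded in $C^{n+1}$ near $(w,0,z^0)$. By the Arzel\`a--Ascoli theorem they converge to $F_\infty(y,z)$ in $C^n$.

The maps $\sigma_j(\xi)=w_j+\xi+a_ju_j+b_ju_j^2/\xi+\cdots$ are holomorphic in $u_j$ near $0$. Freeze $s_j=\log(r_j\ep_j)$ and $q_j=e^{2s_j}$, and let $u$ vary in a fixed small polydisc. With $(y,\rho,\Phi)$ given by Lemma~\ref{lunif}, put
\[
\cF_\ep(u)=\Phi'(0)^h\,F\big(y-\Phi(0),\,s+\rho,\,\Phi(z^0)-\Phi(0)\big).
\]
Then $\cF_\ep\to\cF$ in $C^n$. On the torus $|u_j|=\ep_j$, covariance and Lemma~\ref{lunif}(a) give $\cF_\ep(u)=Z(A,z^0)$.

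For $n\ge1$ and a $C^n$ function $g$ of one complex variable,
\begin{equation}\label{average}
\ep^{-n}\int_0^{2\pi}e^{-in\theta}g(\ep e^{i\theta})\frac{d\theta}{2\pi}
=\frac1{n!}\int_{|\xi|<1}(\p^ng)(\ep\xi)\,\frac n\pi(1-|\xi|^2)^{n-1}\,d^2\xi .
\end{equation}
Indeed, both sides equal $\ep^{2a}$ for $g=u^{n+a}\bar u^a$ and vanish for all other monomials, and polynomials are dense in $C^n$. The weight on the right is a probability density. Apply \eqref{average}, or its conjugate, in each variable. This writes $\cM_\bn Z$ as an average of one fixed derivative of $\cF_\ep$ over a shrinking polydisc, and the convergence follows.

To compute the coefficient, treat $u_j$ and $\bar u_j$ as independent variables, as Lemma~\ref{lunif} allows. Set $\bar u_j=0$ if $n_j>0$, and $u_j=0$ if $n_j<0$. One of $\sigma_{\pm j}$ then becomes a translation, and by (b) $\Phi$ extends holomorphically over the corresponding disc. At the remaining discs, (b) and induction on the degree show that the Taylor series of $\Phi$ has the properties which define $\Psi$. This gives $C_\bn$ when $F_\infty=P$.
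\end{proof}

\begin{rema}\label{rshapes}
The sets $E_{w,\ep,\theta}[D]$ of \cite{DRC} are parametrized by $\sigma(\xi)=g(w+\ep\psi(\xi/\ep))$, where $\psi$ is the exterior map of $\overline D-w$ and
\[
g(z)=z+\frac{u^2}{16}\Big(\frac1{w-z}-\frac1w\Big)+\frac{\bar u^2}{16}\Big(\frac1{\bar w-z}-\frac1{\bar w}\Big).
\]
The same proof applies if the $\ep$ inside $\psi$ is frozen together with $q$. In the limit, at $\bar u=0$, the map $\sigma$ is that of the straight slit up to an additive constant of order $u^2$, and the mirror map is holomorphic in the disc. The components of spin two therefore have the same limits as for straight slits.
\end{rema}

\subsection{The recursion for spin two}

We work modulo the $u_j^3$. Put $\beta_j=b_ju_j^2$, so that $\beta_j^2=0$, and put $\pi_j(z)=z+\beta_j/(z-w_j)$. Then $\sigma_j(\xi)=\pi_j(w_j+\xi+a_ju_j)$. Hence $\Psi=\Psi_k$ is a polynomial in the $\beta_j$, characterized by the regularity of $\Psi\circ\pi_j$ at $w_j$ for each $j$. For any constant $c$, define
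\begin{equation}\label{Delta}
\Delta_k=\det\Big(\delta_{ij}-\ind_{i\ne j}\frac{\beta_j}{(w_i-w_j)^2}\Big),\qquad
\cG_k=\Delta_k^{-c/2}\,\Psi_k'(0)^h\,P\big(\Psi_k(z)-\Psi_k(0)\big).
\end{equation}

\begin{lemma}\label{lrec}
The coefficients $\cT_k$ of $\beta_1\cdots\beta_k$ in $\cG_k$ satisfy \eqref{ward} with central term $c$.
\end{lemma}

\begin{proof}
Write $w=w_{k+1}$ and $\beta=\beta_{k+1}$, and set
\[
G(z)=z+\beta\Big(\frac1{w-z}-\frac1w\Big),\qquad \tilde w_j=G(w_j),\qquad \tilde\beta_j=G'(w_j)^2\beta_j\quad(j\le k).
\]
A tilde will denote objects built from $(\tilde w_j,\tilde\beta_j)$. The function
\[
e_j(z)=\frac{G'(z)}{z-w_j}-\frac{G'(w_j)^2}{G(z)-G(w_j)}
\]
is regular at $w_j$, and $G\circ\pi_j=\tilde\pi_j\circ(G+\beta_je_j)$. Moreover $G\circ\pi_{k+1}$ is a translation. By uniqueness, $\Psi_{k+1}$ and $\widetilde\Psi_k\circ G$ differ by a constant.

Eliminating the last row and column in $\Delta_{k+1}$ leaves the matrix
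\[
\delta_{ij}-\beta_j\Big[\frac{\ind_{i\ne j}}{(w_i-w_j)^2}+\frac{\beta}{(w-w_i)^2(w-w_j)^2}\Big].
\]
For $i\ne j$ the bracket equals $G'(w_i)G'(w_j)/(\tilde w_i-\tilde w_j)^2$. Since $\beta_j^2=0$, the diagonal entry can be factored out of column $j$ without changing the other entries. Conjugation by the diagonal matrix of the $G'(w_j)$ then gives $\Delta_{k+1}=\big(1-\beta\sum_j\beta_j(w-w_j)^{-4}\big)\widetilde\Delta_k$. Therefore
\[
\cG_{k+1}=\Big(1+\frac c2\,\beta\sum_{j\le k}\frac{\beta_j}{(w-w_j)^4}\Big)\,G'(0)^h\,\cG_k\big(\tilde w,\tilde\beta;G(z)\big).
\]
As $G'(z)=1+\beta/(w-z)^2$, the coefficient of $\beta_1\cdots\beta_k\beta$ in this identity is \eqref{ward}.
\end{proof}

\section{The general result from conformal restriction}\label{srestr}

In this section $Z(A,z)=\PP(X(z),\,K\cap A=\emptyset)$. It is covariant by \eqref{restr}. The next proposition takes the place of the assumptions of \cite{DRC}.

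\begin{propo}\label{preg}
For every conformal restriction measure, $F$ is regular.
\end{propo}

We first deduce the theorem from it.

\subsection{The Ward identities}

\begin{proof}[Proof of Theorem~\ref{thA}]
The case $k=0$ of Proposition~\ref{preg} shows that $P$ is smooth. Expand the probability in \eqref{Q} by inclusion and exclusion. Every term except $(-1)^kZ(A,z)$ is independent of some angle, and so is annihilated by $\cM_\bn$. Since $K$ is closed, $F$ converges pointwise to
\[
F_\infty(y,z)=\PP\big(X(z),\ y_j\notin K\text{ for all }j\big).
\]
Proposition~\ref{plimit} gives (i). It also shows that $\PP(y\in K)$ is smooth in $y$. By Fubini's theorem, this function vanishes identically if and only if $K$ has zero area almost surely. In that case $F_\infty=P$, and (ii) follows from Proposition~\ref{plimit} and from Lemma~\ref{lrec} with $c=0$.

For (iii), put $\bar u=0$ and $\beta=-u^2/16$. Then
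\[
\Phi(z)=w+\sigma^{-1}(z)=z+\frac\beta{w-z}+O(u^4),\qquad y_1=w,\qquad y_{-1}=\Phi(\bar w).
\]
Proposition~\ref{plimit} gives
\[
16\,Q_2=\Big[\frac h{w^2}-\frac1w\p_w+\Big(\frac1{w-\bar w}-\frac1w\Big)\p_{\bar w}\Big]\big(1-p(\arg w)\big).
\]
Since $\p_w\alpha=1/(2iw)$ and $\p_{\bar w}\alpha=-1/(2i\bar w)$, this is \eqref{defect}. If the bracket in \eqref{defect} equals $h$ for all $\alpha$, its imaginary part gives $p'=0$, and its real part then gives $p=0$.
\end{proof}

\subsection{Smoothness from restriction}

\begin{proof}[Proof of Proposition~\ref{preg}]
\emph{Step 1: boundary half discs.} Fix distinct points $x_1,\dots,x_n\in\R\setminus\{0\}$. For small $\eta\in[0,\infty)^n$, let $B_a$ be the closed half disc of radius $\sqrt{\eta_a}$ centered at $x_a$. Let $f_\eta$ be the normalized map from $\uH\setminus\bigcup_aB_a$ onto $\uH$. The method of images gives
\[
f_\eta(z)=\sum_\omega\big(\omega(z)-\omega(0)\big),
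\]
where $\omega$ runs over the reduced words, including the empty one, in the involutions $\iota_a(z)=x_a+\eta_a/(z-x_a)$. Indeed, the series converges geometrically and is invariant under each $\iota_a$. Since $\iota_a(z)=\bar z$ on the $a$-th circle, the sum is real on the boundary, and the argument principle identifies it with $f_\eta$. Away from the $x_a$, the series is holomorphic in $\eta$ near $0\in\C^n$, and $\p_{\eta_a}f_\eta|_{\eta=0}=v_{x_a}$.

By \eqref{restr} and \eqref{action},
\begin{equation}\label{JT}
\PP\Big(X(z),\ K\cap\big(A_m\cup\textstyle\bigcup_aB_a\big)=\emptyset\Big)=J_\eta(m)\,F(T_\eta m),
\end{equation}
where $J_\eta=(f_\eta'(0)\Phi'(0))^h$ and $T_\eta m=f_\eta\cdot m-\Phi(0)\sE$. The functions $J_\eta-1$ and $T_\eta-\id$ are analytic in $(\eta,y,q,z)$ and vanish at $\eta=0$. Also $\p_{\eta_a}T_\eta|_{\eta=0}=V_{x_a}$, where we abbreviate $V_x=V_{v_x}$.

\emph{Step 2: mixed differences.} For a function $g$ of $\eta$, put $\square g=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}g(\eta_I)$, where $\eta_I$ has its coordinates outside $I$ set to zero. Applying $\square$ to \eqref{JT} gives the probability that $X(z)$ occurs, $K$ avoids $A_m$, and $K$ meets every $B_a$. Hence
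\begin{equation}\label{mixed}
0\le\square\big(J_\eta\,F\circ T_\eta\big)\le\PP(K\text{ meets every }B_a)=\square\big(f_\eta'(0)^h\big)\le C\eta_1\cdots\eta_n .
\end{equation}
The last inequality holds because $f_\eta'(0)^h$ is smooth in $\eta$. The constant does not depend on $m$.

The function $F$ is bounded and measurable. Pairing with a test function and changing variables shows that $\eta\mapsto J_\eta\,F\circ T_\eta$ is smooth with values in distributions on an end. Its derivative $\p_{\eta_1}\cdots\p_{\eta_n}$ at $0$ is
\[
V_{x_1}\cdots V_{x_n}F+\mathcal DF,
\]
where $\mathcal D$ is a differential operator of order less than $n$ with coefficients analytic in $(y,q,z)$. Divide \eqref{mixed} by $\eta_1\cdots\eta_n$ and let $\eta\to0$. We find that this distribution is a function bounded by $C$.

\emph{Step 3: all derivatives are bounded.} Suppose that the distributional derivatives of $F$ of order less than $n$ are bounded on some end. By Step 2, so is $V_{x_1}\cdots V_{x_n}F$ for any distinct $x_a$. Lemma~\ref{lspan} provides disjoint sets $I_1,\dots,I_n$, each of $d$ points, such that each family $(V_x)_{x\in I_a}$ is a basis at $(w,0,z^0)$. For each $a$, the coordinate vector fields are then combinations of the $V_x$, $x\in I_a$, with regular coefficients. Every derivative of order $n$ is therefore a combination, with regular coefficients, of products $V_{x_1}\cdots V_{x_n}$ with $x_a\in I_a$ and of derivatives of lower order. By induction, for each $n$ there is an end on which $F$ agrees almost everywhere with a $C^n$ function $\widetilde F$ having bounded derivatives.

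\emph{Step 4: equality everywhere.} Fix $m$, and take for the $x_a$ the $d$ points of $I_1$. The map $\eta\mapsto T_\eta m$ is a local diffeomorphism at $0$. Hence $F(T_\eta m)=\widetilde F(T_\eta m)$ for almost every small $\eta\in(0,\infty)^d$. By \eqref{JT},
\[
|F(m)-J_\eta(m)F(T_\eta m)|\le1-f'_\eta(0)^h .
\]
Letting $\eta\to0$ through such values gives $F(m)=\widetilde F(m)$.
\end{proof}

\subsection{SLE with attached loops}\label{sloops}

We use the conformal covariance of SLE in subdomains. For $0<\kappa<8$, an admissible map $G:\Omega\to\Omega'$ and a nonnegative functional $\Xi$ of unparametrized curves,
\begin{equation}\label{cov}
\EE\Big[\Xi(G(\gamma))\,\ind_{\gamma\cap\uH\subset\Omega}\,e^{\frac c2\Lambda(\gamma,\uH\setminus\Omega)}\Big]
=G'(0)^h\,\EE\Big[\Xi(\gamma)\,\ind_{\gamma\cap\uH\subset\Omega'}\,e^{\frac c2\Lambda(\gamma,\uH\setminus\Omega')}\Big].
\end{equation}
This is proved in \cite[Section 4]{Lawler} for $\kappa\le4$ and in \cite[Appendix A]{Zhan} for $\kappa<8$; we have written it in our normalization of $\mu$. For $\kappa\le4$ it also holds for the normalized map which removes a hull \cite{LSW,Lawler}.

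\begin{proof}[Proof of Corollary~\ref{cor}]
Given a curve $\gamma$ in $\Omega$, the probability that no attached loop leaves $\Omega$ is $e^{\frac c2\Lambda(\gamma,\uH\setminus\Omega)}$. The loops contained in $\Omega$ are independent of this event, and their law is conformally invariant. So \eqref{cov} implies \eqref{restr} for $K_\kappa$. Taking thin hulls shows that $\overline{K_\kappa}\cap\R=\{0\}$. Only finitely many loops of diameter above a given size meet a compact subset of $\uH$, so $K_\kappa$ is relatively closed. It is a countable union of sets of zero area. Thus Theorem~\ref{thA}(ii) applies.

By \cite{LSW,LW}, filled restriction measures exist exactly for $h\ge5/8$, and they are the laws of the fillings of the $K_\kappa$. The filling avoids a union of holes exactly when $K_\kappa$ avoids them and has each of them on its left or on its right. Admissible maps preserve this event, and on it they commute with filling. So the filled set satisfies \eqref{restr}. For $h=5/8$ it is a simple curve of zero area. For $h>5/8$ it contains the region enclosed by a Brownian loop, and Theorem~\ref{thA}(iii) applies.
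\end{proof}

\section{SLE$_\kappa$ with $0<\kappa<8$}\label{ssle}

Now $Z$ is given by \eqref{ZZ}. It is covariant by \eqref{cov}, because $\chi_A$ and $X(z)$ are preserved by admissible maps. Let $N_A$ be the number of holes met by a loop. Then
\[
\widehat Z=e^{\frac c2Y(A)}Z,\qquad Y(A)=\int(N_A-1)^+\,d\mu .
\]
The following facts about loop masses are proved in Appendix~\ref{appB}.

\begin{lemma}\label{lloop}
Consider small holes $A_j=y_j+u_jS_j$ with $y_j$ near $w_j$. Put $s_j=\log(r_j|u_j|)$, $q_j=e^{2s_j}$ and $\lambda_j=1/s_j$.
\begin{enumerate}
\item[(a)] We have $e^{-Y(A)}=\Delta(y,u,q,\lambda)$, where $\Delta$ is real analytic near $(w,0,0,0)$. At $y=w$, $\bar u=q=\lambda=0$, and modulo the $u_j^3$, it equals the determinant $\Delta_k$ of \eqref{Delta}.
\item[(b)] There is a function $\Gamma(m)$, real analytic in $(y,q,\lambda)$ near $(w,0,0)$, such that $\Lambda(B,A_m)=\hcap(B)\,(\Gamma(m)+O(\varrho))$ for hulls $B\subset D(0,\varrho)$ as $\varrho\to0$, uniformly on an end.
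\item[(c)] For $0<r<1$, the mass of the loops in the unit disc which meet both circles $|\zeta|=r/2$ and $|\zeta|=r$ is at most $\log\log(2/r)+C$.
\end{enumerate}
\end{lemma}

\begin{propo}\label{psle}
For $0<\kappa<8$, the function $F$ is regular and converges pointwise to $P(z)$ as all $s_j\to-\infty$.
\end{propo}

\begin{proof}[Proof of Theorem~\ref{thB}]
The statements about $P$ and $Z$ follow from Propositions~\ref{psle} and~\ref{plimit} and Lemma~\ref{lrec}. For $\widehat Z$, multiply $\cF_\ep(u)$ in the proof of Proposition~\ref{plimit} by $\Delta(w,u,q,\lambda)^{-c/2}$, with $q$ and $\lambda$ frozen. This factor converges with all its derivatives to $\Delta(w,u,0,0)^{-c/2}$. Hence $\cM_\bn\widehat Z$ converges to the corresponding Taylor coefficient of $\Delta(w,u,0,0)^{-c/2}\cF(u)$. By Lemma~\ref{lloop}(a), for $\bn=(2,\dots,2)$ this is $\prod_jb_j$ times the coefficient of $\beta_1\cdots\beta_k$ in $\cG_k$. Lemma~\ref{lrec} completes the proof.
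\end{proof}

\begin{proof}[Proof of Proposition~\ref{psle}]
\emph{Step 1: integrability.} We claim that the weights $\chi_{A_m}e^{\frac c2\Lambda(\gamma,A_m)}$ are bounded in $L^2$, uniformly on an end. This is clear for $c\le0$.

For $c>0$, map $\uH$ onto the unit disc so that the $j$-th hole becomes a centered disc, of radius $r$ say. Let $d_j<1$ be the distance from $0$ to the image of $\gamma$. If $\chi_{A_m}=1$, Gr\"otzsch's inequality shows that the domain enclosed by the outer boundary of the $j$-th ring has conformal radius greater than $8r$. Koebe's theorem then gives $d_j>2r$. By Lemma~\ref{lloop}(c), the weight is at most $C\prod_j(\log(2/d_j))^{c/2}$. The one-point estimate $\PP(d_j<\varrho)\le C\varrho^{1-\kappa/8}$ of \cite{Beffara} and H\"older's inequality prove the claim.

In particular $F$ is bounded. Almost surely $\gamma$ avoids the points $y_j$. As $s\to-\infty$ we then have $\chi_{A_m}\to1$, and $\Lambda(\gamma,A_m)\to0$ because points are polar. Uniform integrability gives $F\to P$.

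\emph{Step 2: a differential equation.} Let $g_t$ be the Loewner maps of $\gamma$ and $W$ its driving function. For small $t$, let $\tau$ be the minimum of $t$ and the first time at which $|W|=t^{1/3}$. Then
\[
\EE W_\tau=0,\qquad \EE W_\tau^2=\kappa\,\EE\tau=\kappa t+o(t),\qquad \EE|W_\tau|^3=o(t).
\]
The hull at time $\tau$ has capacity $2\tau$ and radius $O(t^{1/3})$. Away from $0$ we have $g_\tau=\id+\tau v+O(t^{4/3})$, with $v(z)=2/z$.

Separate the loops according to whether they meet $\gamma[0,\tau]$. The Markov property of SLE and the conformal invariance of $\mu$ and of the cutoff give
\[
F(m)=\EE\Big[e^{\frac c2\Lambda(\gamma[0,\tau],A_m)}\,Z\big(g_\tau(A_m)-W_\tau,\ g_\tau(z)-W_\tau\big)\Big].
\]
By \eqref{action} and Lemma~\ref{lloop}(b), this reads
\[
F(m)=\EE\big[(1+\tau U(m))\,F(Tm)\big]+O(t^{4/3}),\qquad Tm=m-W_\tau\sE+\tau V_v(m)+O(t^{4/3}).
\]
Here $U$ is $c\,\Gamma$ plus $h$ times the derivative of $\Phi'(0)$ in the direction $v$. It is analytic in $(y,q,\lambda)$, so all its derivatives in $m$ are bounded on a fixed end. The bound on the error in $T$ is deterministic and holds in $C^2$.

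Multiply by a test function $\varphi$, integrate, and change variables from $m$ to $Tm$. We have
\[
(\varphi\circ T^{-1})\,|\det DT^{-1}|=\varphi+W_\tau\sE\varphi+\tfrac12W_\tau^2\,\sE^2\varphi-\tau\operatorname{div}(\varphi V_v)+O(|W_\tau|^3+t^{4/3}).
\]
Taking expectations, dividing by $t$ and letting $t\to0$, we obtain in the sense of distributions
\begin{equation}\label{pde}
\Big(\frac\kappa2\,\sE^2+V_v+U\Big)F=0 .
\end{equation}

\emph{Step 3: uniform hypoellipticity.} We use H\"ormander's theorem \cite{Hor} in the quantitative form provided by Kohn's subelliptic estimates \cite{Kohn}, \cite[Chapter 5]{BrBr}. Consider an operator of the form \eqref{pde} with smooth coefficients on a ball. Suppose that $d$ of the iterated brackets of $\sE$ and $V_v$, of length at most $L$, have a determinant of modulus at least $\varrho>0$. Then every bounded solution agrees almost everywhere with a smooth function, whose $C^n$ norm on the concentric ball of half the radius is at most $C\|F\|_\infty$. The constant depends only on $n,d,\kappa,L,\varrho$, the radius, and bounds on finitely many derivatives of the coefficients.

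At $q=0$, \eqref{V} gives $[\sE,V_v]=V_{v'}$. By Lemma~\ref{lspan}, some $d$ iterated brackets form a basis at $(w,0,z^0)$. They are analytic in $(y,q,z)$, so their determinant is bounded away from zero on an end. Applying the theorem to balls of a fixed radius in this end shows that $F$ agrees almost everywhere with a regular function $\widetilde F$.

\emph{Step 4: equality everywhere.} Let $m'\to m$ through points at which $F=\widetilde F$. Almost surely $\ind_{X(z')}\to\ind_{X(z)}$, since $\gamma$ avoids the $z_i$. If $\gamma\cap A_m=\emptyset$, then $\Lambda(\gamma,A_{m'})\to\Lambda(\gamma,A_m)$, since $\mu$-almost every loop which meets a closed disc meets its interior. Finally, $\chi_A$ decreases when the holes grow. We may choose $A_{m'}\supset A_m$, and Step 1 then gives $\widetilde F(m)\le F(m)$. We may also choose $A_{m'}\subset A_m$, and Fatou's lemma gives $\widetilde F(m)\ge F(m)$.
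\end{proof}

\section{CFT interpretation}\label{scft}

The recursion \eqref{ward} is the one obeyed by
\[
\frac{\big\langle\phi(0)\,\phi(\infty)\,\prod_i\mathcal O_i(z_i)\,T(w_1)\cdots T(w_k)\big\rangle}{\langle\phi(0)\,\phi(\infty)\rangle},
\]
where $\phi$ is a boundary field of weight $h$ and the $\mathcal O_i$ have dimension zero. Theorem~\ref{thB} thus produces these correlation functions from $\widehat Z$, at the central charge of SLE$_\kappa$. The factor $\Delta_k^{-c/2}$ generates the vacuum correlation functions of $T$, so the central term comes entirely from the loops which join different slits. Omitting this factor gives the connected correlation functions of \cite[Section 6.1]{DRC}, which were identified there with boundary hitting probabilities of $K_\kappa$. Corollary~\ref{cor} extends that identification to the bulk.

Formula \eqref{C} says that the component of spin $n>0$ inserts a descendant of the identity at level $n$, in agreement with \cite{DoyonHyp}. When $K$ has positive area, the event of avoiding a small slit tends to the nontrivial event $\{w\notin K\}$. The component of spin two is then a descendant of the corresponding field, which accounts for the extra terms in \eqref{defect}.

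\section{Conclusions}\label{sconc}

For conformal restriction measures, zero area is the only condition needed for the Ward identities of \cite{DRC}, and it is necessary. For SLE$_\kappa$, the construction works in the whole range in which the curve can avoid a slit, since for $\kappa\ge8$ the curve is space filling.

Two points are not settled here. For $c>0$ our observable contains a cutoff and a weight which is not a local function of the curve. Also, it was suggested in \cite{DRC} that the correlation functions for $c<0$ could be described through the outer boundary of $K_\kappa$. We have shown that hitting $K_\kappa$ gives such a description and that hitting its filling does not, but we have not examined other observables of the outer boundary.

\appendix

\section{Uniformization of domains with small holes}\label{appA}

We prove Lemma~\ref{lunif}. For $j=\pm1,\dots,\pm k$, the unknowns are a number $y_j$, a bounded holomorphic function $p_j$ on $|\xi|<4\delta$, and a bounded holomorphic function $\varphi_j$ on $|\xi|>\delta$ which vanishes at infinity. Put
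\[
\Phi(z)=z+\sum_j\varphi_j(z-w_j),\qquad
\Phi_j(\xi)=y_j+\xi\exp\big(p_j(\xi)+p_{-j}(0)-p_{-j}(q_j/\xi)\big),
\]
and $\rho_j=\frac12(p_j(0)+p_{-j}(0))$. We want $\Phi\circ\sigma_j=\Phi_j$ on $2\delta<|\xi|<3\delta$. Let $\Pi_-$ and $\Pi_+$ be the projections on the negative and nonnegative parts of a Laurent series. Consider the equations
\begin{equation}\label{system}
\varphi_j-\Pi_-\big[\Phi_j\circ\sigma_j^{-1}(w_j+\cdot\,)\big]=0,\qquad \Pi_+\Phi_j-\Pi_+\big[\Phi\circ\sigma_j\big]=0 .
\end{equation}
The first bracket is holomorphic on $3\delta/4<|\xi|<3\delta$ and the second on $2\delta<|\xi|<9\delta/2$. In both, the unknown functions are evaluated at a positive distance from the boundary of their domains. The left sides are therefore holomorphic functions of the data and the unknowns, with values in the Banach spaces to which $\varphi_j$ and $p_j$ belong.

For $\sigma_j=w_j+\xi$ and $q=0$, a solution is $\varphi=0$, $p=0$, $y=w$. There the derivative in the unknowns is
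\[
(\dot\varphi,\dot y,\dot p)\longmapsto\Big(\dot\varphi_j,\ \ \dot y_j+\xi\dot p_j(\xi)-\sum_{i\ne j}\dot\varphi_i(w_j-w_i+\xi)\Big)_j ,
\]
which is triangular and invertible. The implicit function theorem gives a locally unique solution of \eqref{system}, holomorphic in the data.

Put $e=\Phi\circ\sigma_j-\Phi_j$. By the second equation, $e$ extends holomorphically to the outside of the annulus and vanishes at infinity. By the first, $e\circ\sigma_j^{-1}$ extends holomorphically to the inside. Together they define a holomorphic function on the compact surface obtained by gluing two discs by $\sigma_j$. Hence $e=0$. This proves (b). Statement (c), and the symmetry for real data, follow from local uniqueness.

For real data and $|\xi|^2=q_j$, we have $p_{-j}(q_j/\xi)=\overline{p_j(\xi)}$. Thus $\Phi_j$ maps this circle, with winding number one, into the circle of center $y_j$ and radius $\sqrt{q_j}\,e^{\rho_j}$. In the situation of (a), the functions $\Phi_j\circ\sigma_j^{-1}$ continue $\Phi$ to the whole complement of the holes and their mirror images. The only pole of $\Phi$ is the simple one at infinity. By the argument principle, $\Phi$ takes once each value outside the closed image discs, and takes no value inside them. Being open, it takes no value on their boundaries. This proves (a). \qed

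\section{Loop masses for small holes}\label{appB}

We prove Lemma~\ref{lloop}. For a closed set $E$, let $H_Ef$ be the bounded harmonic function in $\uH\setminus E$ with boundary values $f$ on $E$ and $0$ on $\R$. We use the identity \cite[Proposition 2.2]{DubFF}
\begin{equation}\label{fred}
e^{-\Lambda(E_1,E_2)}=\det(1-H_{E_1}H_{E_2})
\end{equation}
for disjoint sets bounded by smooth curves. Its proof shows that $\frac1n\operatorname{tr}(H_{E_1}H_{E_2})^n$ is the mass of the loops which make exactly $n$ round trips between the sets, and it does not use their connectedness.

\emph{Proof of (a).} Let $\mathcal H_j$ be the Hilbert space of square integrable complex harmonic functions on $D(w_j,4\delta)$. Put $\sigma_j(\xi)=y_j+u_j\psi_j(\xi/u_j)$ and $\xi=\sigma_j^{-1}(z)$. For holomorphic $g\in\mathcal H_j$, expand $g(\sigma_j(\xi))=\sum_{n\in\mathbb Z}\alpha_n\xi^n$ and define
\[
R_jg=\lambda_j\alpha_0\log|\xi|+\sum_{n\ge1}\big(\alpha_{-n}\xi^{-n}+\alpha_nq_j^n\,\bar\xi^{-n}\big),\qquad R_j\bar g=\overline{R_jg}.
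\]
For $f\in\mathcal H_j$, the function $R_jf$ is harmonic off $A_j$ and has boundary values $f$ on $A_j$. On $|z-w_j|>5\delta$ the formula makes sense for independent small values of $y-w,u,q,\lambda$. It is analytic in these variables and vanishes at $u=q=\lambda=0$. With $\Theta f(z)=f(\bar z)$, we get
\[
H_{A_j}=(1-\Theta)R_j(1-\Theta R_j)^{-1}.
\]
Indeed, the right side applied to $f$ is bounded and harmonic, vanishes on $\R$, and equals $f$ on $\p A_j$.

Let $\mathbf H$ be the operator on $\bigoplus_j\mathcal H_j$ with zero diagonal blocks, whose $(i,j)$ block for $i\neq j$ is $H_{A_j}$ followed by restriction to $D(w_i,4\delta)$. The functions in its range are harmonic on larger discs. Hence $\mathbf H$ is small and analytic in trace norm. Comparing boundary values gives
\begin{equation}\label{HA}
H_Af=\sum_jH_{A_j}\big((1+\mathbf H)^{-1}f\big)_j .
\end{equation}
Let $A'=A_1\cup\dots\cup A_{k-1}$. By \eqref{HA} for $A'$, the Schur complement of the first $k-1$ blocks in $1+\mathbf H$ is $1-H_{A'}H_{A_k}$. Since $Y(A)=Y(A')+\Lambda(A',A_k)$, induction and \eqref{fred} give $e^{-Y(A)}=\det(1+\mathbf H)$ for smooth holes. For general holes, apply this to the level curves $|\xi|^2=q'_j$ and let $q_j'\downarrow q_j$. So we may take $\Delta=\det(1+\mathbf H)$.

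Now put $y=w$ and $\bar u=q=\lambda=0$, and work modulo the $u_j^3$. Then $R_j$ annihilates antiholomorphic functions, and $R_jg=\beta_jg'(w_j)/(z-w_j)$. Hence
\[
H_{A_j}f=\beta_j\,\p f(w_j)\Big(\frac1{z-w_j}-\frac1{\bar z-w_j}\Big).
\]
These operators have rank one, and $\p(H_{A_j}f)(w_i)=-\beta_j(w_i-w_j)^{-2}\,\p f(w_j)$. The determinant therefore reduces to $\Delta_k$.

\emph{Proof of (b).} Let $\p_\nu$ be the inward normal derivative at $0$, and put $\Gamma(m)=\p_\nu H_{A_m}\Im(-1/z)$. It is analytic by \eqref{HA}, since for round holes $\sigma_j$ does not depend on $u_j$. A bounded harmonic function $f$ near $0$ which vanishes on $\R$ satisfies $f(\zeta)=(\p_\nu f+O(\varrho\|f\|_\infty))\Im\zeta$ on $B$. Away from $0$, the standard estimate for the hydrodynamically normalized map $g_B$ gives
\[
(H_B\Im)(z)=\Im\big(z-g_B(z)\big)=\hcap(B)\big(\Im(-1/z)+O(\varrho)\big).
\]
So $H_BH_{A_m}/\hcap(B)$ is within $O(\varrho)$, in trace norm, of an operator of rank one and trace $\Gamma(m)$. Since $\hcap(B)\le\varrho^2$, \eqref{fred} proves (b) for smooth hulls. The general case follows by approximation from outside.

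\emph{Proof of (c).} Use \eqref{fred} in the unit disc. The operator $H_{E_1}H_{E_2}$ is diagonal in the Fourier basis. Its eigenvalue is $\log(1/r)/\log(2/r)$ on constants, and lies in $[0,4^{-|n|}]$ on the $n$-th mode. Hence $e^\Lambda\le C\log(2/r)$. \qed

\end{document}
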